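\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[Blowup at and above the critical mass]{Blowup at and above the critical mass in the Keller--Segel system with signal-dependent motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $u_t=\Delta(e^{-\chi v}u)$, $v_t=\Delta v+u-v$ with Neumann conditions in a smooth bounded planar domain. Solutions of cell mass $M<4\pi/\chi$ are known to be bounded, and unbounded solutions are known for every larger $M$ that is not a multiple of $4\pi/\chi$. We settle all remaining masses: in every domain and for every $M\ge4\pi/\chi$, an open set of initial data leads to blowup in infinite time. At the critical mass, these solutions collapse at a boundary point of positive curvature, and $\|u(\cdot,t)\|_{L^\infty}\sim Ct^{2/3}$ with an explicit $C$. If the boundary curvature vanishes nowhere, every unbounded solution of critical mass behaves in this way.
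\end{abstract}

\subjclass[2020]{35B40, 35B44, 35K57, 35Q92, 92C17}
\keywords{Signal-dependent motility, critical mass, infinite-time blowup, blowup rate}
\maketitle

\section{Introduction}

Keller and Segel \cite{KS} modelled the collective response of cells to a chemical signal. When the cells produce the signal themselves, the model reads
\begin{equation}\label{KS}
u_t=\nabla\cdot(\gamma(v)\nabla u-u\varphi(v)\nabla v),\qquad v_t=\Delta v+u-v,
\end{equation}
with cell density $u$ and signal concentration $v$. Cells that sense the signal only at their own position have $\varphi=-\gamma'$, so that $u_t=\Delta(\gamma(v)u)$. For $\gamma'<0$ this is the density-suppressed motility mechanism, used in \cite{Fu} to explain stripes in bacterial colonies.

The most studied case of \eqref{KS} is the minimal model, $\gamma=1$ and $\varphi=\chi>0$. In a smooth bounded planar domain its solutions are bounded if the mass $M=\int_\Omega u\,dx$ is below $4\pi/\chi$ \cite{NSY}. Unbounded solutions exist for each larger mass outside $\frac{4\pi}\chi\mathbb N$ \cite{HW}. Both results rest on the Lyapunov functional
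\begin{equation}\label{F}
F(u,v)=\int_\Omega u\ln u\,dx+\frac\chi2\int_\Omega(v^2+|\nabla v|^2)\,dx-\chi\int_\Omega uv\,dx .
\end{equation}
The multiples of $4\pi/\chi$ are excluded because stationary solutions may lose compactness there.

For $u_t=\Delta(\gamma(v)u)$, planar solutions are bounded when $\gamma$ decreases to zero at most algebraically \cite{FJ}. Exponential decay leads to the problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta(e^{-\chi v}u),&x\in\Omega,\ t>0,\\
v_t=\Delta v+u-v,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\ v(x,0)=v_0(x),&x\in\Omega,
\end{cases}
\end{equation}
which also dissipates \eqref{F}. Jin and Wang \cite{JW} proved boundedness for $M<4\pi/\chi$, and blowup in finite or infinite time for each $M\in(4\pi/\chi,\infty)\setminus\frac{4\pi}\chi\mathbb N$. Fujie and Jiang \cite{FJ} showed that all solutions are global, so blowup takes infinite time; see also Burger, Lauren\c cot and Trescases \cite{BLT}. Soga \cite{So} studied the concentration of unbounded radial solutions. To our knowledge, the masses in $\frac{4\pi}\chi\mathbb N$, including the threshold itself, have remained open for \eqref{P}, and no exact blowup rate is known.

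Two recent papers treat such masses for other systems. Li and Li \cite{LL} obtained unbounded solutions for every supercritical mass in a model with indirect signal production. Choi and Seo \cite{CS} proved that infinite-time blowup is generic at the critical mass for the J\"ager--Luckhaus model in a disc, using the instability of all its equilibria.

Let $\mathcal X_M$ be the set of nonnegative pairs $(u_0,v_0)\in[W^{1,\infty}(\Omega)]^2$ with $\int_\Omega u_0\,dx=M>0$, with the relative topology. Our first result covers all masses.

\begin{theorem}\label{T1}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary.

(i) If $M<4\pi/\chi$, every solution of \eqref{P} with data in $\mathcal X_M$ is bounded uniformly in time.

(ii) If $M\ge4\pi/\chi$, there is a nonempty open set of data in $\mathcal X_M$ whose solutions are global and satisfy
\[
\lim_{t\to\infty}\|u(\cdot,t)\|_{L^\infty}=\lim_{t\to\infty}\|v(\cdot,t)\|_{L^\infty}=\infty .
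\]
\end{theorem}

Part (i) is due to \cite{JW} and is included to show that (ii) is optimal. At the threshold we can describe the blowup precisely. Let $\kappa$ be the curvature of $\partial\Omega$, taken positive for a disc. Let $G$ be the Neumann Green function of $I-\Delta$, and put
\[
H(x_0)=\lim_{x\to x_0}\Big(G(x,x_0)+\frac1\pi\ln|x-x_0|\Big),\qquad x_0\in\partial\Omega .
\]

\begin{theorem}\label{T2}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and let $M=4\pi/\chi$.

(i) Let $x_*\in\partial\Omega$ with $\kappa(x_*)>0$, and let $r>0$. For all data in a nonempty open subset of $\mathcal X_M$, there are a point $x_\infty\in\partial\Omega\cap B_r(x_*)$ with $\kappa(x_\infty)>0$ and boundary points $x(t)\to x_\infty$ such that, as $t\to\infty$,
\begin{equation}\label{prof}
u(\cdot,t)\rightharpoonup M\delta_{x_\infty},\qquad
\sup_{x\in\Omega}\Big|\chi\eps_*^2u(x,t)-\frac{8}{(1+|x-x(t)|^2/\eps_*^2)^2}\Big|\to0,
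\end{equation}
where $\eps_*=(36\kappa(x_\infty)e^{-4\pi H(x_\infty)}t)^{-1/3}$, and
\begin{equation}\label{rate}
\|u(\cdot,t)\|_{L^\infty}\sim\frac8\chi\big(36\kappa(x_\infty)e^{-4\pi H(x_\infty)}t\big)^{2/3},\qquad
\|v(\cdot,t)\|_{L^\infty}=\frac4{3\chi}\ln t+O(1).
\end{equation}

(ii) Every unbounded solution with data in $\mathcal X_M$ either satisfies \eqref{prof} and \eqref{rate} for some $x_\infty$ with $\kappa(x_\infty)>0$, or satisfies $u(\cdot,t_n)\rightharpoonup M\delta_{x_*}$ for some $t_n\to\infty$ and some $x_*\in\partial\Omega$ with $\kappa(x_*)=0$.
\end{theorem}

Every bounded smooth domain has a boundary point of positive curvature, so (i) is never empty. In a disc, an ellipse or an annulus, (ii) says that each solution of critical mass is either bounded or obeys \eqref{rate}. We do not decide whether concentration at a flat point can occur, and we do not determine the rate for $M>4\pi/\chi$.

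The main difficulty lies at the critical mass. There $F$ is bounded below, so data of very negative energy, on which \cite{HW,JW} rely, do not exist. We instead follow the solution along a family of bubbles centred on the boundary. Because the motility is small inside a bubble, its centre moves only by an amount comparable to its width, while positive curvature makes the width shrink. This is why $x_\infty$ need not be a critical point of $H$. The key estimate, Lemma \ref{mod}, gives the equation for the width up to an error controlled by the dissipation of $F$, and that error is integrable in time.

The reduction to an equation for the conformal parameters is in the spirit of Struwe's shadow flow for prescribed curvature \cite{St1,St2}. The auxiliary function $(I-\Delta)^{-1}u$ comes from \cite{FJ}. Above the threshold we follow the energy argument of \cite{HW,JW}. We remove the exceptional masses with Y.\,Y. Li's pointwise estimate \cite{Li}, as Li and Li \cite{LL} did for their system.

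\section{Global existence and basic inequalities}

Replacing $(u,v)$ by $(\chi u,\chi v)$, we take $\chi=1$. Integrals without a domain are over $\Omega$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\|g\|_{H^1}^2=\|\nabla g\|_2^2+\|g\|_2^2$, and $\bar g$ for the mean of $g$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants. Let $A=I-\Delta$ with the Neumann condition, and put
\[
p=ue^{-v},\qquad w=A^{-1}u,\qquad D=\|v_t\|_2^2+4\|\nabla\sqrt p\|_2^2 .
\]

\begin{lemma}[{\cite[Theorem 2.1]{FJ}, \cite[Lemma 3.1]{JW}}]\label{glob}
For $(u_0,v_0)\in\mathcal X_M$, problem \eqref{P} has a unique global nonnegative classical solution, continuous on $\bar\Omega\times[0,\infty)$. It satisfies $\int u=M$ and $\frac d{dt}F(u,v)=-D$.
\end{lemma}

By standard parabolic theory, the solution is smooth and positive on $\bar\Omega\times(0,\infty)$, and $v\in C([0,\infty);H^1)$.

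We use three groups of known inequalities. First, Chang and Yang \cite[Proposition 2.3]{CY} proved the sharp Trudinger inequality
\begin{equation}\label{Tr}
\int\exp\big(2\pi(g-\bar g)^2/\|\nabla g\|_2^2\big)\le C .
\end{equation}
It implies, for $r\ge1$,
\begin{equation}\label{MT}
\ln\int e^g\le\frac1{8\pi}\|\nabla g\|_2^2+\bar g+C,\qquad \|g\|_r\le C\sqrt r\,\|g\|_{H^1}.
\end{equation}
Second, if $u\ge0$ and $U>0$ both have mass $M$, the inequalities of Jensen and Pinsker give
\begin{equation}\label{Gi}
\int ug\le\int u\ln\frac uU+M\ln\Big(\frac1M\int Ue^g\Big),\qquad \|u-U\|_1^2\le2M\int u\ln\frac uU .
\end{equation}
Third, the bound $0<G(x,y)\le C(1+|\ln|x-y||)$ gives, for $r<\infty$,
\begin{equation}\label{Gr}
\|A^{-1}g\|_r\le C_r\|g\|_1,\qquad \|A^{-1}g\|_\infty\le C\|g\|_1\ln(2+\|g\|_2)+C .
\end{equation}
For the last estimate, split the integral at $|x-y|=(2+\|g\|_2)^{-2}$.

\begin{lemma}\label{Lw}
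Along any solution, $L=1+\|w\|_{H^1}^2$ satisfies
\begin{equation}\label{eqv}
L\asymp1+\|v\|_{H^1}^2\asymp1+\int u\ln(1+u),\qquad F\ge-C-L/2,
\end{equation}
\begin{equation}\label{dL}
L'\le C,\qquad L'\le C(\bar p+D).
\end{equation}
If $L$ is bounded, then $\|u\|_\infty+\|v\|_{W^{1,\infty}}$ is bounded.
\end{lemma}

\begin{proof}
Put $L_1=1+\int u\ln(1+u)$. By \eqref{Tr} and \eqref{Gi} with constant $U$, we have $\int ug^2\le CL_1\|g\|_{H^1}^2$, and so $\int u|g|\le C\sqrt{L_1}\|g\|_{H^1}$. The choice $g=w$ gives $L\le CL_1$. The choice $g=v$, together with $F\le F(u_0,v_0)$, gives $L_1\le C(1+\|v\|_{H^1}^2)$. The identity
\[
F=\int u\ln u-\tfrac12\|w\|_{H^1}^2+\tfrac12\|v-w\|_{H^1}^2
\]
gives the rest of \eqref{eqv}.

Next, $L'=2\int u_tw=2\int p(w-u)$, and $\|w\|_2\le C$ by \eqref{Gr}. The first bound in \eqref{dL} follows from $p(w-u)\le w^2/4$. The second follows from $\int pw\le C\|\sqrt p\|_4^2\le C\|\sqrt p\|_{H^1}^2$.

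If $L$ is bounded, then so are $\int u\ln u$, $\|\nabla v\|_2$ and $\int_0^t\|v_t\|_2^2\,ds$. These bounds imply boundedness of the solution by \cite[Lemmas 3.3--3.7]{JW}, whose proofs use the mass condition only through them.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $M=4\pi$.

\subsection{Boundary bubbles}

Fix $x_*\in\partial\Omega$, and let $\Gamma$ be the component of $\partial\Omega$ containing it. Let $\Phi$ map conformally onto the upper half-plane $\mathbb H$ the component of $(\mathbb C\cup\{\infty\})\setminus\Gamma$ that contains $\Omega$, with $\Phi(x_*)=0$. By the Kellogg--Warschawski theorem, $\Phi$ extends to a diffeomorphism of the closures in the Riemann sphere. The set $\mathbb H\setminus\Phi(\Omega)$ is compact in $\mathbb H$, and we call its components the holes.

Let $a=(a_1,a_2)=(\xi,\lambda)$ with $\lambda>0$ and $|a|$ small. Constants in this subsection and the next depend only on $\Omega$ and $\Phi$, unless stated otherwise. With $y=\Phi(x)$, put
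\[
U^0=\frac{8\lambda^2|\Phi'|^2}{(\lambda^2+|y-\xi|^2)^2},\qquad
Y_1=\frac{2\lambda(y_1-\xi)}{\lambda^2+|y-\xi|^2},\qquad
Y_2=\frac{|y-\xi|^2-\lambda^2}{\lambda^2+|y-\xi|^2},
\]
and
\[
x_a=\Phi^{-1}(\xi),\qquad \eps=\lambda/|\Phi'(x_a)|,\qquad \ell=\sqrt{\ln(1/\lambda)} .
\]
The metric $\frac12U^0|dx|^2$ is that of a unit hemisphere with equator $\Gamma$ and with the holes removed. The $Y_j$ are the first Neumann eigenfunctions of the hemisphere. Thus these functions are smooth on $\bar\Omega$, and
\begin{equation}\label{bub}
\begin{gathered}
-\Delta\ln U^0=U^0,\qquad-\Delta Y_j=U^0Y_j,\qquad|\nabla Y_j|^2\le U^0\quad\text{in }\Omega,\\
\partial_\nu\ln U^0=-2\kappa,\qquad\partial_\nu Y_j=0\quad\text{on }\Gamma .
\end{gathered}
\end{equation}
The condition on $\ln U^0$ expresses that the equator is a geodesic. Moreover,
\begin{equation}\label{size}
U^0\asymp\frac{\lambda^2}{(\lambda+|x-x_a|)^4},\qquad |Y_1|+|Y_2-1|\le\frac{C\lambda}{\lambda+|x-x_a|},
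\end{equation}
and $\int U^0=4\pi+O(\lambda^2)$. Define
\[
U=U_a=\frac{4\pi U^0}{\int U^0},\qquad V=V_a=A^{-1}U,\qquad J(a)=F(U,V),
\]
\[
\av g=\frac1{4\pi}\int Ug,\qquad [g]_r=\av{|g|^r}^{1/r},\qquad Z_j=Y_j-\av{Y_j}.
\]
Direct calculation gives
\begin{equation}\label{Z}
\av{Y_j}=O(\lambda^2),\quad\av{Z_iZ_j}=\tfrac13\delta_{ij}+O(\lambda^2),\quad
\lambda\partial_{a_j}U=2UZ_j,\quad|\lambda\partial_{a_i}Z_j|\le C .
\end{equation}
Finally, define the number $\mu>0$ and the function $k$ by
\[
\mu e^V=Ue^k,\qquad k(x_a)=0 .
\]

\begin{lemma}\label{kk}
We have $\|k\|_{C^{3/2}(\bar\Omega)}\le C$ and $\mu\asymp\lambda^2$. If $a\to(\Phi(x_0),0)$, then $\mu/\eps^2\to8e^{-4\pi H(x_0)}$. Furthermore,
\begin{equation}\label{mom}
[k]_1\le C\lambda,\qquad[k]_3\le C\lambda^{2/3},\qquad\int UZ_2k=-4\pi\kappa(x_a)\eps+O(\lambda^{3/2}),
\end{equation}
and $J$ is bounded and Lipschitz continuous up to $\lambda=0$.
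\end{lemma}

\begin{proof}
Put $h=V-\ln U=k-\ln\mu$. By \eqref{bub}, $\Delta h=V+U^0-U$ in $\Omega$ and $\partial_\nu h=2\kappa$ on $\Gamma$. Here $V$ is bounded in $L^4$, and $|U^0-U|\le C\lambda^2U\le C$. On the rest of $\partial\Omega$, $\partial_\nu h=-\partial_\nu\ln U^0$ is bounded in $C^1$. The mean of $h+2\ln\lambda$ is bounded by \eqref{size} and $\int V=4\pi$. Hence $h+2\ln\lambda$ is bounded in $W^{2,4}\subset C^{3/2}$, which proves the first two claims.

As $a\to(\Phi(x_0),0)$, this function converges in $L^1$, and hence uniformly, to
\[
4\pi G(\cdot,x_0)-\ln\big(8|\Phi'|^2|\Phi-\Phi(x_0)|^{-4}\big).
\]
The value of the limit at $x_0$ is $4\pi H(x_0)+\ln(|\Phi'(x_0)|^2/8)$. This gives the limit of $\mu/\eps^2$.

The first two bounds in \eqref{mom} follow from $|k|\le C|x-x_a|$ and \eqref{size}. Near $y=\xi$,
\[
k=b\,(y_1-\xi)-\frac{2\kappa(x_a)}{|\Phi'(x_a)|}\,y_2+O(|y-\xi|^{3/2})
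\]
with $b$ bounded. The remainder contributes $O(\lambda^{3/2})$ to $\int UZ_2k$, and any region at a fixed distance from $x_a$ contributes $O(\lambda^2)$. The term with $b$ is odd in $y_1-\xi$. The last formula in \eqref{mom} now follows by scaling from
\[
\int_{\mathbb H}\frac{8(|y|^2-1)y_2}{(1+|y|^2)^3}\,dy=16\int_0^\infty\frac{s^4-s^2}{(1+s^2)^3}\,ds=2\pi .
\]
Finally, $J=\int U\ln U-\frac12\int UV$, so $\partial_{a_j}J=-\frac2\lambda\int UZ_jk=O(1)$.
\end{proof}

Let $g^\perp$ be the component of $g$ orthogonal to $1,Z_1,Z_2$ in $L^2(U\,dx)$.

\begin{lemma}\label{ineq}
For $|a|$ small and $g\in H^1(\Omega)$,
\begin{gather}
\big\langle\exp\big(c(g-\av g)^2/\|\nabla g\|_2^2\big)\big\rangle\le C,\qquad|\av g|\le C\ell\|g\|_{H^1},\label{wT}\\
\int U(g^\perp)^2\le\frac25\|\nabla g\|_2^2,\label{gap}\\
\Big|\int\nabla g\cdot\nabla Z_j-\int UZ_jg\Big|\le C\lambda\|\nabla g\|_2 .\label{eig}
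\end{gather}
In particular, $[g-\av g]_r+[g^\perp]_r\le C_r\|\nabla g\|_2$ for $r<\infty$. If $\|\nabla g\|_2\le1$, then also $[e^{|g-\av g|}]_r+[e^{|g^\perp|}]_r\le C_r$.
\end{lemma}

\begin{proof}
Extend $g\circ\Phi^{-1}$ into the holes, increasing its Dirichlet integral by at most a fixed factor. That integral is conformally invariant, so Trudinger's inequality on the unit hemisphere gives the first bound in \eqref{wT}. The second holds because $4\pi\av g=(V,g)_{H^1}$ and $\|V\|_{H^1}^2=\int U(\ln U+k-\ln\mu)\le C\ell^2$.

Suppose \eqref{gap} fails along $a_n\to0$ for functions $g_n$ with $\av{g_n}=0$ and $\|\nabla g_n\|_2=1$. Transfer their extensions to the unit hemisphere, where the holes shrink to a point. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $g$. Lower semicontinuity away from that point shows that the Dirichlet integral of $g$ is at most $1$. The Neumann eigenvalues of the hemisphere are $0,2,2,6,\dots$, and $U^0dx$ is twice the area element. Hence $\lim\int U(g_n^\perp)^2\le\frac26<\frac25$, a contradiction.

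In \eqref{eig} we may assume $\bar g=0$. By \eqref{bub}, the quantity to be estimated equals
\[
\int(U^0Y_j-UZ_j)g+\int_{\partial\Omega\setminus\Gamma}g\,\partial_\nu Y_j .
\]
We have $\|U^0Y_j-UZ_j\|_2\le C\lambda^2\|U\|_2\le C\lambda$, and $|\nabla Y_j|\le C\lambda$ on $\partial\Omega\setminus\Gamma$. The Poincar\'e and trace inequalities give \eqref{eig}. The last assertions follow from \eqref{wT} and the boundedness of $Z_j$.
\end{proof}

\subsection{Blowup for critical mass}

For a pair $(u,v)$ of mass $4\pi$ and a parameter $a$, write
\[
\rho=u-U,\qquad\phi=v-V,\qquad\beta=\|\phi\|_{H^1},\qquad S=\int u\ln\frac uU\ge0 .
\]
Expanding \eqref{F} and using $AV=U$ and $\int\rho=0$, we find
\begin{equation}\label{id}
F(u,v)-J(a)=S-\int\rho(k+\phi)+\tfrac12\beta^2 .
\end{equation}
We call $a$ \emph{admissible} for $(u,v)$ if
\begin{equation}\label{adm}
\int\rho Z_1=\int\rho Z_2=0,\qquad\max\{|a|,\beta,\|\rho\|_1\}<\delta .
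\end{equation}
Here $\delta\in(0,1)$ is a small constant depending only on $\Omega$ and $\Phi$. It is decreased finitely many times below.

\begin{lemma}\label{coer}
If $a$ is admissible, then $F(u,v)-J(a)\ge\frac12S+\frac1{20}\beta^2-C\lambda$.
\end{lemma}

\begin{proof}
Put $g=2(k+\phi^\perp)$. By \eqref{adm} and \eqref{Gi},
\[
2\int\rho(k+\phi)=\int\rho g\le S+\int U(e^g-1-g)\le S+\int U\big(\tfrac12g^2+|g|^3e^{|g|}\big).
\]
Since $k$ is bounded, \eqref{mom} gives $[k]_2+[k]_4\le C\lambda^{1/2}$. Use $\frac12g^2\le\frac{11}5(\phi^\perp)^2+22k^2$ and Lemma \ref{ineq}. The right side is then at most $S+\frac{22}{25}\beta^2+C\beta^3+C\lambda$. For small $\delta$ the claim follows from \eqref{id}.
\end{proof}

For a solution of \eqref{P} at a positive time, we also set
\[
m=\mu e^{-\av\phi},\quad f=\sqrt{p/m},\quad\psi=k+\phi-\av\phi,\quad d=\sqrt{D/m},\quad N=d+\beta+\lambda^{2/3}.
\]
Then
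\begin{equation}\label{fac}
e^v=m^{-1}Ue^\psi,\qquad u=Uf^2e^\psi,\qquad A\phi=\rho-v_t .
\end{equation}
If $\beta\le1$, Lemmas \ref{kk} and \ref{ineq} and the bound $e^{C\ell}\le C'\lambda^{-1/12}$ give
\begin{equation}\label{pre}
\begin{gathered}
c\lambda^{25/12}\le m\le C\lambda^{23/12},\qquad\|\nabla f\|_2+\|v_t\|_2\le Cd,\\
[e^{|\psi|}]_r\le C_r,\qquad[\psi]_3\le C(\beta+\lambda^{2/3}).
\end{gathered}
\end{equation}

\begin{lemma}\label{mod}
Let $a(t)$ be continuous and admissible for a solution on an interval of positive times. Then $a$ is $C^1$, and
\begin{equation}\label{ode}
\Big|\frac{\dot\lambda}\lambda+\frac32\kappa(x_a)\mu\eps\Big|\le C(D+\lambda^{13/4}),\qquad|\dot a|\le C\lambda(D+\lambda^3).
\end{equation}
At times when $d<1$,
\begin{equation}\label{good}
N\le C(d+\lambda^{2/3}),\qquad[f-1]_r\le C_rN,\qquad F(u,v)-J(a)\le CN^2 .
\end{equation}
If $\kappa(x_*)\ne0$, then $D\ge c\lambda^4$ on the whole interval.
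\end{lemma}

\begin{proof}
The orthogonality conditions read $\int uZ_j=0$. Differentiating $\int UZ_j=0$ with respect to $a$ and using \eqref{Z}, we get
\begin{equation}\label{B}
B_{ji}:=-\lambda\int u\,\partial_{a_i}Z_j=\frac{8\pi}3\delta_{ij}+O(\lambda^2+\|\rho\|_1).
\end{equation}
So $a$ is $C^1$ by the implicit function theorem, and
\begin{equation}\label{I}
\sum_iB_{ji}\frac{\dot a_i}\lambda=I_j:=\int u_tZ_j=-2m\int f\nabla f\cdot\nabla Z_j .
\end{equation}
Since $\av{f^2e^\psi}=1$, we have $\av f\le\av{e^{-\psi}}^{1/2}\le C$. Hence $[f]_r\le C_r(1+d)$. Together with $|\nabla Z_j|^2\le CU$, this gives
\begin{equation}\label{Icr}
|I_j|\le Cmd(1+d).
\end{equation}
If $d\ge1$, then $|I_j|\le CD$ and $\lambda^3\le Cm\le CD$, which gives \eqref{ode} and $D\ge c\lambda^4$. From now on let $d<1$.

\emph{Step 1: the size of the error.} By \eqref{pre}, $1=\av{f^2e^\psi}=\av f^2+O(N)$. As $\av f\ge0$, it follows that $[f-1]_r\le C_rN$. Write
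\begin{equation}\label{exp}
\rho/U=f^2e^\psi-1=2(f-1)+\psi+R,
\end{equation}
where
\[
R=(f-1)^2+(f^2-1)(e^\psi-1)+(e^\psi-1-\psi).
\]
H\"older's inequality with $\frac34=\frac13+\frac13+\frac1{12}$ and \eqref{pre} give $[R]_{4/3}\le CN^2$. Similarly, $[\rho/U]_2\le CN$.

Test $A\phi=\rho-v_t$ with $\phi$. By \eqref{adm}, \eqref{exp} and \eqref{gap},
\begin{align*}
\beta^2&=\int U\phi^\perp\big(2(f-\av f)+k+\phi^\perp+R\big)-\int v_t\phi\\
&\le\tfrac25\beta^2+C\beta(d+\lambda^{2/3}+N^2).
\end{align*}
Since $N^2\le C(d+\lambda^{2/3})+C\delta\beta$, we obtain $\beta\le C(d+\lambda^{2/3})$ for small $\delta$. Also $S\le\int\rho^2/U\le CN^2$ and $|\int\rho(k+\phi)|=|\int\rho\psi|\le CN^2$. With \eqref{id}, this proves \eqref{good}.

\emph{Step 2: the leading term.} Replacing the factor $f$ by $1$ in \eqref{I} and using \eqref{eig}, we have
\[
I_j=-2m\int UZ_jf+O(mN^2).
\]
On the other hand, $\int\rho Z_j=0$ and \eqref{exp} give
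\[
-2\int UZ_jf=\int UZ_jk+\int UZ_j\phi+O(N^2).
\]
To estimate the term with $\phi$, test $A\phi=\rho-v_t$ with $\tilde Y_j=Y_j-\delta_{j2}$. This function is orthogonal to $\rho$, and $\|\tilde Y_j\|_2\le C\lambda^{2/3}$ by \eqref{size}. Thus
\[
\int\nabla\phi\cdot\nabla Z_j=-\int(\phi+v_t)\tilde Y_j=O(N^2),
\]
and $\int UZ_j\phi=O(N^2)$ by \eqref{eig}. Therefore
\begin{equation}\label{Ifin}
I_j=m\int UZ_jk+O(mN^2).
\end{equation}
In particular, $|I_j|\le Cm(\lambda+N^2)$. The error in \eqref{B} is $O(N)$, so it contributes $O(mN^2)$ to $\dot a/\lambda$. Moreover, by \eqref{wT},
\[
|m-\mu|\lambda\le Cm\lambda\ell e^{C\ell}\beta\le CmN^2 .
\]
We conclude that
\[
\frac{\dot a_j}\lambda=\frac{3\mu}{8\pi}\int UZ_jk+O(mN^2).
\]
Since $mN^2\le C(D+m\lambda^{4/3})\le C(D+\lambda^{13/4})$, \eqref{ode} follows from \eqref{mom}.

\emph{Step 3: the lower bound for $D$.} Let $\kappa(x_*)\ne0$. Then \eqref{mom}, \eqref{Icr} and \eqref{Ifin} give $\lambda\le C(d+\lambda^{4/3})$, so $d\ge c\lambda$. If $d\ge\lambda^{1/2}$, then $D\ge m\lambda\ge c\lambda^4$. Otherwise $\beta\le C\lambda^{1/2}$, so $\av\phi$ is bounded and $m\ge c\lambda^2$. Again $D=md^2\ge c\lambda^4$.
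\end{proof}

We say that a pair $(u,v)$ of mass $4\pi$ is \emph{$\eta$-close to a bubble} if, for some $a$,
\begin{equation}\label{close}
|a|+\|u-U_a\|_1+\|v-V_a\|_{H^1}<\eta,\qquad F(u,v)<J(a)+\eta .
\end{equation}
Such pairs form an open subset of $\mathcal X_{4\pi}$. It contains $(U_a,V_a)$ for $|a|<\eta$.

\begin{lemma}\label{cent}
If \eqref{close} holds with $\eta$ small, then it holds with $C\eta$ in place of $\eta$ for an admissible parameter.
\end{lemma}

\begin{proof}
By \eqref{Z}, $\|\lambda\partial_{a_j}U\|_1\le C$. The function $g=\lambda\partial_{a_j}V$ satisfies $\|g\|_{H^1}^2=2\int UZ_j(g-\av g)\le C\|g\|_{H^1}$, so it is bounded in $H^1$. Consider the map $b\mapsto(\int uZ_j)_{j=1,2}$, with $Z_j$ evaluated at the parameter $a+\lambda b$. Its value at $b=0$ is $O(\eta)$. By \eqref{B}, its derivative is $-\frac{8\pi}3I+O(\eta+|b|)$. The contraction principle gives a zero with $|b|\le C\eta$. Passing to this parameter changes each quantity in \eqref{close} by $O(\eta)$.
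\end{proof}

\begin{lemma}\label{trap}
Let $\kappa(x_*)>0$, and let $(u_0,v_0)$ be $\eta$-close to a bubble with $\eta$ small. Then there is a continuous admissible $a(t)$ for all $t\ge0$. It satisfies $|a(t)|\le C\eta$ and converges to a point $a_\infty=(\Phi(x_\infty),0)$ with $\kappa(x_\infty)>0$. Moreover,
\begin{equation}\label{eps}
\eps(t)^{-3}\sim36\kappa(x_\infty)e^{-4\pi H(x_\infty)}t,
\end{equation}
and, with a constant depending on the solution,
\begin{equation}\label{dec}
S(t)+\beta(t)^2+\int_t^\infty D\,ds\le C\lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
Take $a(0)$ from Lemma \ref{cent}. Continue it by the implicit function theorem to a maximal interval $[0,T)$ of admissibility. By Lemma \ref{coer}, $F\ge-C$ there, so $\int_0^TD\,dt\le C$. For small $\delta$, \eqref{ode} gives
\[
\dot\lambda/\lambda\le-c\lambda^3+CD .
\]
Integration yields $\lambda(t)\le C\lambda(0)$. Multiplying the inequality by $\lambda$ and integrating again, we get $\int_0^T\lambda^4dt\le C\lambda(0)$. By \eqref{ode},
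\begin{equation}\label{var}
\int_0^T|\dot a|\,dt\le C\lambda(0),
\end{equation}
and thus $|a(t)|\le C\eta$. Lemma \ref{coer} and the Lipschitz continuity of $J$ now give
\[
S+\beta^2\le C\big(F(u_0,v_0)-J(a(t))+\lambda\big)\le C\eta .
\]
By \eqref{Gi}, $\max\{|a|,\beta,\|\rho\|_1\}\le C\sqrt\eta<\delta/2$. Also $|\dot\lambda/\lambda|\le C(D+1)$, so $\lambda$ cannot reach $0$ in finite time. Hence $T=\infty$.

By \eqref{var}, $a(t)$ converges, and $\int_0^\infty\lambda^4dt<\infty$ forces $\lambda\to0$. By \eqref{ode} and Lemma \ref{kk},
\[
\dot\lambda/\lambda=-(b+o(1))\lambda^3+e(t),\qquad b=12\kappa(x_\infty)e^{-4\pi H(x_\infty)}|\Phi'(x_\infty)|^{-3},
\]
where $|e|\le CD$ is integrable. The function $\Lambda=\lambda\exp\int_t^\infty e\,ds$ satisfies $\Lambda/\lambda\to1$ and $(\Lambda^{-3})'\to3b$. This proves \eqref{eps}.

Applying the argument for \eqref{var} from time $t$ gives $|a(t)-a_\infty|\le C\lambda(t)$. Put $E=F(u,v)-J(a_\infty)$. By Lemma \ref{coer},
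\begin{equation}\label{El}
E\ge\tfrac12S+\tfrac1{20}\beta^2-C\lambda .
\end{equation}
As $E$ is nonincreasing, $E\ge0$ and $\int_t^\infty D\,ds\le E(t)$. We also have $E\le C(d^2+\lambda)$: this follows from \eqref{good} if $d<1$, and from the boundedness of $E$ if $d\ge1$. For large $t$, $\lambda\asymp t^{-1/3}$ and $m\ge ct^{-25/36}$. Therefore
\[
E'=-md^2\le-ct^{-25/36}E
\]
whenever $t^{1/3}E$ exceeds a certain constant. It follows that $t^{1/3}E$ is bounded. With \eqref{El}, this proves \eqref{dec}.
\end{proof}

\subsection{Uniform asymptotics}

\begin{lemma}\label{unif}
In the setting of Lemma \ref{trap}, \eqref{prof} and \eqref{rate} hold with $x(t)=x_{a(t)}$.
\end{lemma}

\begin{proof}
Constants may now depend on the solution. By \eqref{dec} and \eqref{wT}, $\av\phi\to0$, so $m\sim\mu\sim ct^{-2/3}$. Fix a large $t$, and let $\lambda$ and $\ell$ denote their values at $t$. Put $T=\lambda^{-7/4}$. Since $T=o(t)$, on $[t-3T,t]$ the functions $\lambda(s)$ and $m(s)$ equal $\lambda$ and $\mu(t)$ up to factors $1+o(1)$.

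With $z=v_t$ and $X=\|\nabla p\|_2^2$, we have
\begin{equation}\label{pz}
p_t=e^{-v}\Delta p-zp,\qquad z_t+Az=\Delta p,\qquad\frac d{ds}\|z\|_2^2+\|z\|_{H^1}^2\le X,
\end{equation}
where $p$ and $z$ satisfy the Neumann condition. By \eqref{fac}, \eqref{pre}, \eqref{wT} and H\"older's inequality,
\begin{equation}\label{Ho}
\int e^vz^2g^2\le C\lambda^{-2}\ell^2\|z\|_{H^1}^2[g]_8^2 .
\end{equation}

\emph{Step 1: a weighted $L^2$ estimate.} By \eqref{dec}, there is $t_0\in[t-3T,t-2T]$ with $D(t_0)\le C\lambda^{11/4}$. At this time $N^2\le C\lambda^{3/4}$ by \eqref{good}. Put $m_0=m(t_0)$ and $Q=\int e^v(p-m_0)^2$. Then
\[
Q(t_0)+\|z(t_0)\|_2^2\le C\lambda^{11/4}.
\]
As long as $Q\le\lambda^{5/2}$, we have $[p-m_0]_1\le C(mQ)^{1/2}\le C\lambda^2$, and hence
\begin{equation}\label{p8}
[p]_8\le C(X^{1/2}+\lambda^2).
\end{equation}
By \eqref{pz} and \eqref{Ho},
\begin{align*}
Q'+2X&=-\int e^vz(p-m_0)(p+m_0)\le CQ^{1/2}\lambda^{-1}\ell\|z\|_{H^1}(X^{1/2}+\lambda^2)\\
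&\le\tfrac12X+\tfrac12\|z\|_{H^1}^2+C\lambda^2\ell^2Q .
\end{align*}
Add the last inequality in \eqref{pz}. Since $T\lambda^2\ell^2\to0$, Gronwall's inequality shows that $Q<\lambda^{5/2}$ persists up to time $t$, and that
\begin{equation}\label{s1}
\sup_{[t_0,t]}\big(Q+\|z\|_2^2\big)+\int_{t_0}^t\big(X+\|z\|_{H^1}^2\big)ds\le C\lambda^{11/4}.
\end{equation}

\emph{Step 2: a gradient estimate.} By \eqref{s1}, there is $t_1\in[t-2T,t-T]$ with $X(t_1)\le C\lambda^{9/2}$. Testing the equation for $p$ with $-\Delta p$ and using \eqref{Ho} and \eqref{p8}, we get
\[
X'+\int e^{-v}|\Delta p|^2\le\int e^vz^2p^2\le C\lambda^{-2}\ell^2\|z\|_{H^1}^2(X+\lambda^4).
\]
The coefficient of $X+\lambda^4$ has time integral at most $C\lambda^{3/4}\ell^2$. Hence
\[
\sup_{[t_1,t]}X+\int_{t_1}^t\!\int e^{-v}|\Delta p|^2\le C\lambda^{9/2}.
\]
By \eqref{fac}, $\int e^{3v}\le C\lambda^{-10}$, so
\[
\|\nabla p\|_6\le C\|\Delta p\|_{3/2}\le C\lambda^{-5/3}\|e^{-v/2}\Delta p\|_2 .
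\]
The interpolation $\|\nabla p\|_{15/7}\le\|\nabla p\|_2^{9/10}\|\nabla p\|_6^{1/10}$ now yields
\begin{equation}\label{s2}
\int_{t-2}^t\|\nabla p\|_{15/7}\,ds\le C\lambda^{25/12}.
\end{equation}

\emph{Step 3: pointwise estimates.} By \eqref{s2} and Morrey's inequality, the oscillation of $p$ is $o(\lambda^2)$ at some time $t_2\in[t-1,t]$. Since $\av{pe^\psi}=m$ and $\av{e^\psi}\to1$, we have $p(\cdot,t_2)=(1+o(1))\mu(t)$ uniformly.

For $0<\tau\le2$, the Neumann heat semigroup estimates \cite[Lemma 1.3]{Wi} give
\[
\|e^{-\tau A}g\|_\infty\le C\tau^{-1/2}\|g\|_2,\qquad\|e^{-\tau A}\Delta p\|_\infty\le C\tau^{-29/30}\|\nabla p\|_{15/7}.
\]
Duhamel's formula for $z$ from time $t-2$, with \eqref{s1} and \eqref{s2}, shows that $\int_{t-1}^t\|z\|_\infty ds\to0$. The maximum principle for the first equation in \eqref{pz} on $[t_2,t]$ then gives $p(\cdot,t)=(1+o(1))\mu(t)$ uniformly.

Consequently $u\le CUe^\psi$ and $\|\rho\|_2\le C\lambda^{-1}$. Also $\|\rho\|_1\le C\lambda^{1/2}$ by \eqref{dec} and \eqref{Gi}. Interpolation gives $\|\rho\|_{8/7}\le C\lambda^{1/8}$, so
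\[
\|\phi\|_\infty\le C\|\rho-z\|_{8/7}\to0 .
\]
We have shown that, uniformly in $\Omega$,
\[
u=(1+o(1))Ue^k,\qquad v=\ln(Ue^k/\mu)+o(1).
\]
Now \eqref{prof} and \eqref{rate} follow from the formula for $U^0$, \eqref{size}, Lemma \ref{kk} and \eqref{eps}.
\end{proof}

\subsection{Arbitrary unbounded solutions}

\begin{lemma}\label{enter}
Let $(u,v)$ be an unbounded solution of mass $4\pi$. Then $\int_0^\infty D\,dt<\infty$. Moreover, there are $x_*\in\partial\Omega$, $t_n\to\infty$ and $\eta_n\to0$ such that $(u,v)(t_n)$ is $\eta_n$-close to a bubble for a map $\Phi$ based at $x_*$.
\end{lemma}

\begin{proof}
By \eqref{Gi} with constant $U$ and by \eqref{MT}, $F\ge\frac12\|v\|_2^2-4\pi\bar v-C\ge-C$. So $D$ is integrable. By Lemma \ref{Lw}, $L$ is unbounded. We claim that, along some $t_n\to\infty$,
\[
L\to\infty,\qquad LD/\bar p\to0 .
\]
Otherwise $\bar p\le CLD$ whenever $L$ is large. Then \eqref{dL} gives $(\ln L)'\le CD$ at such times, and $L$ is bounded. This proves the claim. All quantities below are evaluated at $t_n$, and we pass to subsequences freely.

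\emph{Step 1: convergence in $L^1$.} Put $\sigma=\sqrt{p/\bar p}$, so that $u=\sigma^2\bar pe^v$. Poincar\'e's inequality and $\bar p\le C$ give
\begin{equation}\label{sig}
L\|\sigma-1\|_{H^1}^2\to0,\qquad\|v_t\|_2\to0 .
\end{equation}
By \eqref{MT} and \eqref{eqv}, $\|u\|_2\le Ce^{CL}$. Since $Av=u-v_t$, \eqref{Gr} gives $\|v\|_2\le C$ and $\|v\|_\infty\le CL$.

Let $x_n$ be a maximum point of $v$, and put $r_n^{-2}=\bar pe^{v(x_n)}$. Then $\ln(1/r_n)\le CL$. Also $r_n\to0$, since otherwise $u\le C\sigma^2$ would be bounded in $L^2$, contrary to $L\to\infty$. The functions $\zeta_n(y)=v(x_n+r_ny)-v(x_n)$ satisfy
\[
-\Delta\zeta_n=\sigma^2e^{\zeta_n}-r_n^2(v+v_t),\qquad\zeta_n\le\zeta_n(0)=0,
\]
with the Neumann condition. The last term of the equation tends to $0$ in $L^2(dy)$. Use the second inequality in \eqref{MT} with exponent $\ln(1/r_n)$, together with \eqref{sig}. It shows that $\sigma\to1$ in $L^q_{\rm loc}(dy)$ for every $q<\infty$.

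By Harnack's inequality and elliptic estimates, applied near the boundary after conformal flattening and even reflection, $\zeta_n$ converges locally uniformly. The limit solves $-\Delta\zeta=e^\zeta$ with $\int e^\zeta\le4\pi$, either in $\R^2$ or in a half-plane with the Neumann condition. By Chen and Li \cite{CL}, every solution in $\R^2$ with finite mass has the form $e^\zeta=8\alpha^2(\alpha^2+|y-y_0|^2)^{-2}$, and its mass is $8\pi$. So the limit domain is a half-plane. By reflection, $e^\zeta$ has this form with $y_0$ on the boundary line, and it carries the whole mass $4\pi$. Hence $x_n\to x_*\in\partial\Omega$, and there are $a_n\to0$ with $\lambda_n\asymp r_n$ and $\|u-U_{a_n}\|_1\to0$.

\emph{Step 2: convergence in energy.} We use the parameter $a_n$. By \eqref{Gi} and \eqref{wT}, $\int(u+U)(\phi-\av\phi)^2\le C(S+1)\beta^2$. Therefore
\[
\Big|\int\rho\phi\Big|\le C\|\rho\|_1^{1/2}(S+1)^{1/2}\beta .
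\]
Since $\int\rho k\to0$ and $F-J(a_n)\le C$, the identity \eqref{id} shows that $S+\beta^2$ is bounded. Thus $\int\rho\phi\to0$, and $\beta^2=\int\rho\phi-\int v_t\phi\to0$.

By \eqref{fac}, $u/U=(\bar p/m)\sigma^2e^\psi$. For every $q<\infty$, we have $[e^\psi-1]_q\to0$ by \eqref{pre}. We also have $[\sigma-1]_q\to0$ by \eqref{wT}, \eqref{sig} and $\ell^2\le CL$. As $\av{u/U}=1$, it follows that $\bar p/m\to1$ and $[u/U-1]_2\to0$. Hence $S\to0$, and $F-J(a_n)\to0$ by \eqref{id}.
\end{proof}

\subsubsection{Proof of Theorem \ref{T2}}
Part (i) follows from Lemmas \ref{trap} and \ref{unif} with $\eta$ small.

For (ii), take $x_*$ and $t_n$ from Lemma \ref{enter}. Then $u(\cdot,t_n)\rightharpoonup4\pi\delta_{x_*}$. If $\kappa(x_*)>0$, apply Lemmas \ref{trap} and \ref{unif} from a large time $t_n$. It remains to exclude $\kappa(x_*)<0$.

In that case, use Lemma \ref{cent} at $t_n$ and continue $a(t)$ to a maximal interval $[t_n,T_n)$ of admissibility. By Lemma \ref{mod}, $D\ge c\lambda^4$, and hence $|\dot a|\le CD$. Therefore
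\[
\sup_{[t_n,T_n)}|a|\le C\eta_n+C\int_{t_n}^\infty D\,dt\to0 .
\]
Lemma \ref{coer} shows that $S+\beta^2\to0$ uniformly on these intervals. As in Lemma \ref{trap}, $T_n=\infty$ for large $n$, and so $\int_{t_n}^\infty\lambda^4dt<\infty$. But for small $\delta$, \eqref{ode} gives $\dot\lambda/\lambda\ge-CD$, so $\lambda$ has a positive lower bound. This is a contradiction. \qed

\section{Proof of Theorem \ref{T1}}

\subsection{Blowup for supercritical mass}

The stationary solutions of mass $M$ are the solutions of
\begin{equation}\label{st}
Av=u=\mu e^v,\qquad\int u=M,
\end{equation}
with a constant $\mu>0$. Their energy is bounded below whether or not they form a compact set; compare \cite{LL}.

To prove this we use two results on sequences of solutions of $-\Delta\zeta_n=K_ne^{\zeta_n}$ in the unit disc $B$. Assume that $0<c\le K_n\le C$, that the $K_n$ are uniformly Lipschitz, and that $\int_Be^{\zeta_n}\le C$.

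(a) (Brezis--Merle \cite[Theorem 3]{BM}.) Along a subsequence, either $\zeta_n$ is locally bounded, or $\zeta_n\to-\infty$ locally uniformly outside a finite, possibly empty, set of blowup points. In the second case $K_ne^{\zeta_n}$ converges to a sum of positive Dirac masses at these points.

(b) (Li \cite[Theorem 0.3]{Li}.) Suppose that $0$ is the only blowup point in $\bar B$ and that the oscillation of $\zeta_n$ on $\partial B$ is bounded. Let $y_n$ be a maximum point of $\zeta_n$, and put $r_n=e^{-\zeta_n(y_n)/2}$. Then $e^{\zeta_n}\asymp r_n^2(r_n^2+|y-y_n|^2)^{-2}$ on $\bar B$.

\begin{lemma}\label{low}
For every $M>0$ there is $K$ such that $F(u,v)\ge-K$ for all solutions of \eqref{st}.
\end{lemma}

\begin{proof}
For a solution of \eqref{st}, $\|v\|_{H^1}^2=\int uv$ and $v=\ln(u/\mu)$. Hence
\begin{equation}\label{Fs}
F(u,v)=\frac12\int u\ln(\mu u).
\end{equation}
Suppose $F(u_n,v_n)\to-\infty$. Then $\mu_n\to0$ by \eqref{Fs}. By \eqref{Gr}, $v_n$ is bounded in $L^4$.

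Near any point of $\bar\Omega$, take a conformal chart onto $B$, or onto a half-disc followed by even reflection. In the chart, $-\Delta v_n=\omega(u_n-v_n)$ with $\omega$ positive and Lipschitz. Let $-\Delta g_n=\omega v_n$ in $B$ with $g_n=0$ on $\partial B$. Then $g_n$ is bounded in $C^1(\bar B)$, and $\zeta_n=\ln u_n+g_n$ satisfies
\[
-\Delta\zeta_n=K_ne^{\zeta_n},\qquad K_n=\omega e^{-g_n}.
\]
The first alternative in (a) is impossible, because $\zeta_n-\ln\mu_n$ is bounded in $L^4$.

A finite covering now gives a subsequence and a finite blowup set $\Sigma\subset\bar\Omega$ such that $u_n\to0$ locally uniformly on $\bar\Omega\setminus\Sigma$. By local elliptic estimates, $v_n$ is locally bounded there, so $u_n\asymp\mu_n$. The integrand in \eqref{Fs} therefore tends to $0$ away from $\Sigma$.

In a small chart centred at a point of $\Sigma$, we have $\zeta_n=\ln\mu_n+O(1)$ on $\partial B$, so (b) applies. Evaluating it on $\partial B$ gives $\mu_n\asymp r_n^2$. Thus $\mu_nu_n\asymp(1+|y-y_n|^2/r_n^2)^{-2}$, and
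\[
\int_Bu_n|\ln(\mu_nu_n)|\,dy\le C\int_{\R^2}\frac{1+\ln(1+|y|^2)}{(1+|y|^2)^2}\,dy<\infty .
\]
So \eqref{Fs} is bounded along the subsequence, a contradiction.
\end{proof}

\begin{lemma}\label{sup}
Let $(u_0,v_0)\in\mathcal X_M$ satisfy $F(u_0,v_0)<-K$, with $K$ from Lemma \ref{low}. Then $\|u\|_\infty\to\infty$ and $\|v\|_\infty\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Suppose $L(t_n)\le C$ for some $t_n\to\infty$. By \eqref{eqv} and monotonicity, $F$ is bounded below, so $D$ is integrable. Choose $s_n\in[t_n,t_n+1]$ with $D(s_n)\to0$. By \eqref{dL} and \eqref{eqv}, $v(s_n)$ is bounded in $H^1$.

Along a subsequence, $v(s_n)\rightharpoonup v_\infty$ in $H^1$, and $e^{v(s_n)}\to e^{v_\infty}$ in every $L^r$, $r<\infty$, by \eqref{MT}. Also $\sqrt{p(s_n)}$ converges in $H^1$ to a constant. Hence $u(s_n)\to u_\infty=\mu e^{v_\infty}$ in $L^2$ for some $\mu$, and $v=A^{-1}(u-v_t)\to v_\infty$ in $H^2$ along $s_n$. The limit solves \eqref{st} and has energy at most $F(u_0,v_0)<-K$. This contradicts Lemma \ref{low}.

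Thus $L\to\infty$, and $\int u\ln u\to\infty$ by \eqref{eqv}. Both limits follow, since $\int u\ln u\le M\ln\|u\|_\infty$ and $\int u\ln u\le F(u_0,v_0)+M\|v\|_\infty$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T1}}
Part (i) is \cite[Theorem 1.1(i)]{JW}.

For $M=4\pi$, apply Theorem \ref{T2}(i) at a point of $\partial\Omega$ farthest from the origin, where $\kappa>0$.

For $M>4\pi$, put $\theta=M/4\pi>1$. The pair $(\theta U_a,\theta V_a)$ belongs to $\mathcal X_M$, and
\[
F(\theta U_a,\theta V_a)=\theta(1-\theta)\int U_a\ln U_a+\theta^2J(a)+M\ln\theta .
\]
As $a\to0$, $J(a)$ stays bounded and $\int U_a\ln U_a\to\infty$. Hence the open set $\{F<-K\}\subset\mathcal X_M$ is nonempty, and Lemma \ref{sup} applies to each of its elements. \qed

\end{document}
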